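\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\al}{\alpha}

\title{Odd forms, cyclic symmetry, and Fukaya $A_\infty$ algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Solomon and Tukachinsky that holomorphic disks define a family of cyclic unital curved $A_\infty$ structures on the differential forms of a Lagrangian submanifold. We also prove their theorems on pseudoisotopy invariance and the Gromov-Witten axioms. The proof reduces to forms of odd degree, on which the disk integrals are cyclically invariant with no sign. The $A_\infty$ relations then follow from the computation of a single type of boundary face. No currents are used.
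\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Holomorphic disks deform the de Rham algebra of a Lagrangian submanifold $L\subset X$ to a curved $A_\infty$ algebra. The theory is due to Fukaya-Oh-Ohta-Ono~\cite{FOOO}, and its cyclic version to Fukaya~\cite{Fukaya}. For smooth moduli spaces, Solomon-Tukachinsky~\cite{ST} constructed a family of such algebras over the relative cohomology of $(X,L)$. They proved that it is cyclic, is unital in a strong sense, and obeys analogs of the Gromov-Witten axioms.

The proof in~\cite{ST} passes through operators $\mathfrak q_{k,l}$ with arbitrary interior inputs. Their structure equations require the sign of a disk bubbling at an arbitrary position, with inputs of arbitrary degrees. Cyclicity is a second sign computation. The unit, fundamental class and divisor properties use currents on orbifolds with corners. Later accounts in more general settings proceed along similar lines: Ono~\cite{Ono} computes the signs at all positions in the Bott-Morse case, and Kedar-Solomon~\cite{KS} use orientor calculus and vertical currents in the non-orientable case.

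The present paper proves the three main theorems of~\cite{ST}, for the same operations with the same signs, with much less. We establish cyclic symmetry first and use it to prove the $A_\infty$ relations. After adjoining odd constants, we may take all inputs to be odd. Rotating the boundary marked points then leaves the disk integrals unchanged, and it carries every boundary face to one where the bubble sits at the first position. On that face the gluing sign cancels against the signs of Stokes' theorem and of reordering the inputs. This replaces the operators $\mathfrak q_{k,l}$, the general gluing sign, and the computations of~\cite[Sections~2.3 and~3.3]{ST}. Since we work with integrals over whole moduli spaces, we never push forward along a forgetful map, so currents are not needed. The same argument, with a parameter in the coefficients, gives pseudoisotopies.

Several ingredients are borrowed. The reduction to odd inputs is the even rules principle~\cite[Section~1.7]{DM} for the shifted grading. Encoding a cyclic $A_\infty$ structure in a cyclic function goes back to Kontsevich~\cite{Kontsevich}; see also~\cite{Kajiura}. Stokes' theorem and forgetful maps play the same geometric roles as in~\cite{Fukaya,ST}. From~\cite{ST} we take the energy zero computation, the dimension count used there for $\langle\m_0,1\rangle=0$, the integral over a regular fiber of the forgetful map, and the interpolating form of Section~\ref{sec:isot}. Families are treated from the outset in~\cite{KS} as well. No result of~\cite{ST} is used in the proofs.

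\subsection{Setting}\label{ssec:setting}

We work in the setting of~\cite{ST}. Let $(X,\omega)$ be a symplectic manifold of dimension $2n$, let $J$ be an $\omega$-tame almost complex structure, and let $L$ be a connected Lagrangian submanifold with a relative spin structure. In particular $L$ is oriented, so the Maslov index $\mu$ is even. Fix a quotient $\Pi$ of $H_2(X,L;\Z)$ to which $\omega$ and $\mu$ descend, and write $\beta_0$ for its zero.

For $k\ge-1$, $l\ge0$ and $\beta\in\Pi$, let $\M_{k+1,l}(\beta)$ be the moduli space of $J$-holomorphic stable disks $u:(\Sigma,\partial\Sigma)\to(X,L)$ of degree $\beta$, with cyclically ordered boundary points $z_0,\ldots,z_k$ and interior points $w_1,\ldots,w_l$. Evaluation at these points gives maps $evb_j$ to $L$ and $evi_j$ to $X$. The standing assumption is that the moduli spaces are smooth orbifolds with corners of the expected dimension
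\begin{equation}\label{eq:dim}
\dim\M_{k+1,l}(\beta)=n+\mu(\beta)+k+2l-2,
\end{equation}
and that $evb_0$ is a proper submersion. They are oriented as in~\cite[Chapter~8]{FOOO}.

Let $t_0,\ldots,t_N$ be graded formal variables, give $T^\beta$ the degree $\mu(\beta)$, and form the graded-commutative rings
\begin{gather*}
\Lambda=\Big\{\sum_{i\ge0}c_iT^{\beta_i}\;\Big|\;c_i\in\R,\ \beta_i\in\Pi,\ \omega(\beta_i)\ge0,\ \omega(\beta_i)\to\infty\Big\},\\
R=\Lambda[[t_0,\ldots,t_N]],\qquad Q=\R[t_0,\ldots,t_N].
\end{gather*}
The valuation $\nu$ of a series is the least value of $\omega(\beta)+\sum l_j$ among the monomials $T^\beta\prod t_j^{l_j}$ occurring in it. Tensor products are completed with respect to $\nu$. Let $A^*(X,L)$ be the complex of forms on $X$ whose pull-back to $L$ is a constant function, and hence zero in positive degrees. Put
\[
C=A^*(L)\otimes R,\qquad D=A^*(X,L)\otimes Q.
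\]

We make explicit three conventions that are tacit in~\cite{ST}. First, $L$ is closed, so that one can integrate over it. Second, only finitely many degrees below any given energy are represented by stable disks, so that the sums over $\beta$ converge; for closed $X$ this is Gromov compactness. Third, $n>0$, since for $n=0$ and $\gamma=t_0$ property~\eqref{it:u2} below fails.

\subsection{Statement of results}\label{ssec:results}

Elements are taken to be homogeneous, and $|\al|$ is the total degree. Write $\|\al\|=|\al|+1$, and for a list $\al_1,\al_2,\ldots$ put $\sigma_i=\sum_{j<i}\|\al_j\|$.

\begin{dfn}\label{dfn:str}
Let $\cR$ be a differential graded algebra and $\cC$ a graded $\cR$-module, each with a valuation $\nu$. An $n$-dimensional \textbf{cyclic unital $A_\infty$ structure} on $\cC$ consists of operations $\m_k:\cC^{\otimes k}\to\cC$ of degree $2-k$ for $k\ge0$, a pairing $\langle\,,\rangle:\cC\otimes\cC\to\cR$ of degree $-n$, and an element $\e\in\cC$ of degree $0$, such that the following hold for $c\in\cR$ and $\al,\al_j\in\cC$.
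\begin{enumerate}
\item\label{it:lin}
$\m_k(\al_1,\ldots,c\al_i,\ldots,\al_k)=(-1)^{|c|(1+\sigma_i)}c\,\m_k(\al_1,\ldots,\al_k)+\delta_{1,k}\,dc\cdot\al_1$.
\item\label{it:plin}
$\langle c\al_1,\al_2\rangle=c\langle\al_1,\al_2\rangle$ and $\langle\al_1,c\al_2\rangle=(-1)^{|c|\|\al_1\|}c\langle\al_1,\al_2\rangle$.
\item\label{it:ainf}
For every $k\ge0$,
\[
\sum_{\substack{i,r\ge0\\ i+r\le k}}(-1)^{\sigma_{i+1}}\m_{k-r+1}\big(\al_1,\ldots,\al_i,\m_r(\al_{i+1},\ldots,\al_{i+r}),\al_{i+r+1},\ldots,\al_k\big)=0.
\]
\item\label{it:val}
$\nu(\m_k(\al_1,\ldots,\al_k))\ge\sum_j\nu(\al_j)$ and $\nu(\m_0)>0$.
\item\label{it:pval}
$\nu(\langle\al_1,\al_2\rangle)\ge\nu(\al_1)+\nu(\al_2)$.
\item\label{it:sym}
$\langle\al_1,\al_2\rangle=-(-1)^{\|\al_1\|\|\al_2\|}\langle\al_2,\al_1\rangle$.
\item\label{it:cyc}
For every $k\ge1$,
\begin{multline*}
\qquad\langle\m_k(\al_1,\ldots,\al_k),\al_{k+1}\rangle\\
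=(-1)^{\|\al_{k+1}\|\sigma_{k+1}}\langle\m_k(\al_{k+1},\al_1,\ldots,\al_{k-1}),\al_k\rangle+\delta_{1,k}\,d\langle\al_1,\al_2\rangle.
\end{multline*}
\item\label{it:u1}
$\m_k(\ldots,\e,\ldots)=0$ for $k\ne0,2$.
\item\label{it:u2}
$\langle\m_0,\e\rangle=0$.
\item\label{it:u3}
$\m_2(\e,\al)=\al=(-1)^{|\al|}\m_2(\al,\e)$.
\end{enumerate}
\end{dfn}

Let $\gamma\in D$ be closed, with $|\gamma|=2$ and $\nu(\gamma)>0$. Put $\varepsilon(\al)=1+\sum_{j=1}^kj\|\al_j\|$. The operations of~\cite{ST} are $\m_k^\gamma=\sum_\beta T^\beta\m_k^{\gamma,\beta}$, where $\m_1^{\gamma,\beta_0}=d$ and otherwise
\[
\m_k^{\gamma,\beta}(\al_1,\ldots,\al_k)=(-1)^{\varepsilon(\al)}\sum_{l\ge0}\frac1{l!}(evb_0)_*\Big(\bigwedge_{j=1}^levi_j^*\gamma\wedge\bigwedge_{j=1}^kevb_j^*\al_j\Big).
\]
The $l$th term is computed on $\M_{k+1,l}(\beta)$, and an empty moduli space contributes zero. The pairing is
\begin{equation}\label{eq:pairing}
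\langle\al_1,\al_2\rangle=(-1)^{|\al_2|}\int_L\al_1\wedge\al_2.
\end{equation}
The following are Theorems~1--3 of~\cite{ST}.

\begin{thm}\label{thm:str}
The operations $\m_k^\gamma$, the pairing~\eqref{eq:pairing} and the constant function $1$ form a cyclic unital $A_\infty$ structure on the $R$-module $C$.
\end{thm}

Let $I=[0,1]$. A cyclic unital \textbf{pseudoisotopy} between two such structures on $C$ is a cyclic unital $A_\infty$ structure on the $A^*(I)\otimes R$-module $A^*(I\times L)\otimes R$, such that restriction to $0\in I$ and to $1\in I$ intertwines its operations, pairing and unit with those of the first and second structure respectively.

\begin{thm}\label{thm:isot}
If $\gamma,\gamma'$ are as above and $[\gamma]=[\gamma']\in H^*(D)$, then the structures defined by $\gamma$ and $\gamma'$ are joined by a cyclic unital pseudoisotopy.
\end{thm}

In the next theorem, $\partial_{t_j}$ acts on coefficients from the left, and the derivative of an operation is computed on inputs from $A^*(L)$.

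\begin{thm}\label{thm:prop}
Suppose that $\partial_{t_0}\gamma=1$, that $\partial_{t_1}\gamma=\gamma_1\in A^2(X,L)\otimes Q$, and that $\beta\mapsto\int_\beta\gamma_1$ descends to $\Pi$. Then the following hold.
\begin{enumerate}
\item (Fundamental class) $\partial_{t_0}\m_k^\gamma=-\delta_{0,k}\cdot1$.
\item (Divisor) $\partial_{t_1}\m_k^{\gamma,\beta}=\int_\beta\gamma_1\cdot\m_k^{\gamma,\beta}$.
\item (Energy zero) Modulo terms of positive valuation, $\m_1^\gamma=d$, $\m_2^\gamma(\al_1,\al_2)=(-1)^{|\al_1|}\al_1\wedge\al_2$, and $\m_k^\gamma=0$ for $k\ne1,2$.
\end{enumerate}
\end{thm}

The paper~\cite{ST} also discusses an element $\m_{-1}$ and variations of $J$. These do not enter the three theorems, and we do not treat them.

\subsection{Outline}
Section~\ref{sec:str} recalls the foundations and proves one identity for disk integrals of odd forms. Section~\ref{sec:prop} deduces the properties in Definition~\ref{dfn:str} and proves Theorems~\ref{thm:str} and~\ref{thm:prop}. Section~\ref{sec:isot} proves Theorem~\ref{thm:isot}.

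\subsection{Notation}
Throughout, $B$ is either a point or the interval $I$ with coordinate $s$, and
\[
\Omega(M)=A^*(B\times M)\otimes R.
\]
The case $B=I$ is needed only for Theorem~\ref{thm:isot}. We allow $R$ to be enlarged by finitely many anticommuting variables $\theta$ with $|\theta|=1$, $d\theta=0$ and $\nu(\theta)=0$. Thus a new such variable is always available. The letters $\al_j$ denote arbitrary elements of $\Omega(L)$, and the letters $a_j$ always denote elements of \emph{odd} total degree.

\section{Structure}\label{sec:str}

\subsection{Orientations and integration}

We follow~\cite{ST4} for orbifolds with corners, for push-forward, and for the orientations of boundaries and fiber products. In the cases we need, these orientations agree with those of~\cite{FOOO}.

An element of $\Omega(M)$ is a convergent sum of terms $c\,\eta_s$, where $c$ is a monomial of $R$, possibly multiplied by $ds$, and $\eta_s$ is a real form on $M$ depending smoothly on $s\in B$. Pull-back, push-forward and $\int_M$ act on $\eta_s$ and leave $c$ on the left.

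Let $M,M_1$ be compact oriented orbifolds with corners, and let $f:M\to L$ and $g:M_1\to L$ be submersions. For $\al\in\Omega(L)$, $\xi\in\Omega(M)$ and $\xi_1\in\Omega(M_1)$,
\begin{gather}
f_*(f^*\al\wedge\xi)=\al\wedge f_*\xi,\qquad\int_Lf_*\xi=\int_M\xi,\label{eq:proj}\\
\int_{M_1\times_LM}\xi_1\wedge\xi=\int_{M_1}\xi_1\wedge g^*f_*\xi,\label{eq:fub}\\
d\int_M\xi=\int_Md\xi+(-1)^{\dim M+|\xi|}\int_{\partial M}\xi.\label{eq:stokes}
\end{gather}
For real forms, \eqref{eq:proj} and~\eqref{eq:fub} are the composition, projection and base change formulas of~\cite[Theorem~1]{ST4}. They extend to $\Omega$ because on both sides the coefficient of $\xi$ moves left past the same form. Equation~\eqref{eq:stokes} is the ordinary Stokes theorem. Indeed, for $\xi=c\,\eta_s$ that theorem gives $\int_Md\xi=d\int_M\xi+(-1)^{|c|}\int_{\partial M}\xi$, and the last integral vanishes unless $|c|=|\xi|-\dim M+1$.

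We also use the non-degeneracy of the pairing: if $x\in\Omega(L)$ and $\int_L\al\wedge x=0$ for all $\al\in A^*(L)$, then $x=0$.

\subsection{Formulation}

\subsubsection{Open stable maps}
We use the following standard facts. As in~\cite{ST}, the smooth structures of the standing assumption are understood to be compatible with relabeling, gluing and forgetting marked points.

\smallskip\noindent
\textbf{(M1) Relabeling.} The orientation of $\M_{k+1,l}(\beta)$ is induced, on dividing by $PSL_2(\R)$, from the product of the space of parameterized disks with one circle for each $z_j$ and one disk for each $w_j$. So permuting the $w_j$ preserves orientation, and the rotation
\[
\rho:(z_0,z_1,\ldots,z_k)\longmapsto(z_1,\ldots,z_k,z_0)
\]
changes it by $(-1)^k$.

\smallskip\noindent
\textbf{(M2) Boundary.} For $k\ge0$, a point of $\partial\M_{k+1,l}(\beta)$ is a stable disk with a chosen boundary node. Call the side of the node not containing $z_0$ the bubble. The boundary is the disjoint union of faces $F_{i,r}$, for $i,r\ge0$ and $i+r\le k$, where the bubble follows $z_i$ and carries $z_{i+1},\ldots,z_{i+r}$. Note that $\rho^i(F_{i,r})=F_{0,r}$. Gluing identifies the oriented face $F_{0,r}$ with
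\begin{equation}\label{eq:glue}
(-1)^{n+1+r(k-r)}\coprod\M_{k-r+2,l_1}(\beta_1)\;{}_{evb_1}\!\!\times_{evb_0}\M_{r+1,l_2}(\beta_2).
\end{equation}
The union is over $\beta_1+\beta_2=\beta$ and over all ways to distribute the $l=l_1+l_2$ interior points between the two sides. The sign is~\cite[Proposition~8.3.3]{FOOO}; see also the case $j=1$ of~\cite[Proposition~4.1]{Ono}. Interior points contribute even-dimensional factors and do not affect it.

\smallskip\noindent
\textbf{(M3) Constant disks.} A stable disk of degree $\beta_0$ is constant, and any other has positive energy. The map $evb_0$ is an orientation preserving diffeomorphism onto $L$ from each of $\M_{3,0}(\beta_0)$ and $\M_{1,1}(\beta_0)$~\cite[pp.~714, 739]{FOOO}.

\smallskip\noindent
\textbf{(M4) Forgetful maps.} For $\beta\ne\beta_0$, forgetting a marked point and stabilizing is a smooth map that commutes with evaluation at the other points. The map
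\[
\pi:\M_{k+1,l+1}(\beta)\longrightarrow\M_{k+1,l}(\beta)
\]
that forgets $w_{l+1}$ is the universal curve. Precisely, consider its fiber over an interior regular value $(\Sigma,u,\vec z,\vec w)$, taken in an orbifold chart. Apart from finitely many points and points of $\partial\M_{k+1,l+1}(\beta)$, the position of $w_{l+1}$ identifies this fiber with the interior of $\Sigma$ minus its nodes and marked points. The orientation is the complex one, and $evi_{l+1}$ becomes $u$. Compare the proof of~\cite[Lemma~4.5]{PST}.

\subsubsection{Operators}
Fix $\gamma\in\Omega(X)$ such that
\begin{equation}\label{eq:gamma}
d\gamma=0,\qquad|\gamma|=2,\qquad\nu(\gamma)>0,\qquad\int_L\gamma=0.
\end{equation}
On $\M_{k+1,l}(\beta)$, $k\ge0$, abbreviate
\[
[\al_0,\ldots,\al_k]=\bigwedge_{j=1}^levi_j^*\gamma\wedge\bigwedge_{j=0}^kevb_j^*\al_j.
\]
Define
\begin{align*}
\Phi^\beta(\al_0,\ldots,\al_k)&=\sum_{l\ge0}\frac1{l!}\int_{\M_{k+1,l}(\beta)}[\al_0,\ldots,\al_k],&\Phi&=\sum_\beta T^\beta\Phi^\beta,\\
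P^\beta(\al_1,\ldots,\al_k)&=\sum_{l\ge0}\frac1{l!}(evb_0)_*[1,\al_1,\ldots,\al_k],&P&=\sum_\beta T^\beta P^\beta.
\end{align*}
The term $(\beta,l)$ of $\Phi$ or $P$ raises valuation by at least $\omega(\beta)+l\nu(\gamma)$, so the sums converge. By~\eqref{eq:dim}, $P$ has degree $2-k$ on $k$ inputs. In particular, $P(a_1,\ldots,a_k)$ is even. By~\eqref{eq:proj},
\begin{equation}\label{eq:dual}
\Phi^\beta(\al_0,\ldots,\al_k)=\int_L\al_0\wedge P^\beta(\al_1,\ldots,\al_k).
\end{equation}
Equip $\Omega(L)$ with the pairing~\eqref{eq:pairing} and the operations
\begin{equation}\label{eq:m}
\m_k(\al_1,\ldots,\al_k)=\delta_{1,k}\,d\al_1+(-1)^{\varepsilon(\al)}P(\al_1,\ldots,\al_k).
\end{equation}

\subsubsection{Relations}

\begin{lm}\label{lm:rot}
Let $N$ be $\M_{k+1,l}(\beta)$ or one of its faces. If exactly $e$ of $\al_1,\ldots,\al_k$ are even, then
\[
\int_N[a_0,\al_1,\ldots,\al_k]=(-1)^e\int_{\rho(N)}[\al_1,\ldots,\al_k,a_0].
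\]
In particular, $\Phi(a_0,\al_1,\ldots,\al_k)=(-1)^e\Phi(\al_1,\ldots,\al_k,a_0)$.
\end{lm}

\begin{proof}
We have $\rho^*[\al_1,\ldots,\al_k,a_0]=(-1)^{k-e}[a_0,\al_1,\ldots,\al_k]$, since the odd form $a_0$ passes $k-e$ odd forms. By (M1), $\rho$ has sign $(-1)^k$ on the moduli space, and so also on its boundary.
\end{proof}

\begin{prop}\label{prop:main}
For $k\ge0$,
\begin{multline}\label{eq:main}
d\Phi(a_0,\ldots,a_k)=\sum_{j=0}^k(-1)^j\Phi(a_0,\ldots,da_j,\ldots,a_k)\\
+\sum_{\substack{i,r\ge0\\ i+r\le k}}(-1)^i\Phi\big(a_0,\ldots,a_i,P(a_{i+1},\ldots,a_{i+r}),a_{i+r+1},\ldots,a_k\big).
\end{multline}
\end{prop}

\subsection{Proof of Proposition~\ref{prop:main}}

Apply~\eqref{eq:stokes} to $\xi=[a_0,\ldots,a_k]$ on $M=\M_{k+1,l}(\beta)$, multiply by $T^\beta/l!$, and sum over $\beta$ and $l$. Since $\gamma$ is closed and even, $\int_Md\xi$ gives the first sum in~\eqref{eq:main}. Since $\dim M+|\xi|\equiv n+1\pmod2$, the faces $F_{i,r}$ give
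\[
\Phi_{i,r}(a_0,\ldots,a_k):=(-1)^{n+1}\sum_{\beta,l}\frac{T^\beta}{l!}\int_{F_{i,r}}[a_0,\ldots,a_k].
\]
We show that this is the term $(i,r)$ of the second sum.

Let $i=0$, and let $F\subset F_{0,r}$ correspond to one of the fiber products $M_1\times_LM_2$ in~\eqref{eq:glue}. Moving $a_1,\ldots,a_r$ past $a_{r+1},\ldots,a_k$ gives
\[
\xi|_F=(-1)^{r(k-r)}\xi_1\wedge\xi_2,\qquad
\xi_1=[a_0,1,a_{r+1},\ldots,a_k],\quad\xi_2=[1,a_1,\ldots,a_r],
\]
with $\xi_1$ on $M_1$ and $\xi_2$ on $M_2$. This sign and the factor $(-1)^{n+1}$ cancel the sign in~\eqref{eq:glue}. The form $x=(evb_0)_*\xi_2$ is even by~\eqref{eq:dim}, so~\eqref{eq:fub} yields
\[
(-1)^{n+1}\int_F\xi=\int_{M_1}\xi_1\wedge evb_1^*x=\int_{M_1}[a_0,x,a_{r+1},\ldots,a_k].
\]
For given $l_1,l_2$, there are $l!/(l_1!\,l_2!)$ distributions of the interior points. Summing, we get
\[
\Phi_{0,r}(a_0,\ldots,a_k)=\Phi\big(a_0,P(a_1,\ldots,a_r),a_{r+1},\ldots,a_k\big).
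\]

For general $i$, rotate the face $i$ times, use the case $i=0$, and rotate back:
\begin{align*}
\Phi_{i,r}(a_0,\ldots,a_k)&=\Phi_{0,r}(a_i,\ldots,a_k,a_0,\ldots,a_{i-1})\\
&=\Phi\big(a_i,P(a_{i+1},\ldots,a_{i+r}),a_{i+r+1},\ldots,a_k,a_0,\ldots,a_{i-1}\big)\\
&=(-1)^i\Phi\big(a_0,\ldots,a_i,P(a_{i+1},\ldots,a_{i+r}),a_{i+r+1},\ldots,a_k\big).
\end{align*}
The first equality is Lemma~\ref{lm:rot} with $e=0$, and the last is the same lemma with $e=1$. \qed

\section{Properties}\label{sec:prop}

We verify the properties of Definition~\ref{dfn:str} for the operations~\eqref{eq:m}, with $\cR=\Omega(pt)$, $\cC=\Omega(L)$ and $\e=1$.

\subsection{Linearity}

\begin{prop}\label{prop:lin}
Properties~\eqref{it:lin}, \eqref{it:plin}, \eqref{it:val}, \eqref{it:pval} and~\eqref{it:sym} hold.
\end{prop}

\begin{proof}
Replacing $\al_i$ by $c\al_i$ adds $i|c|$ to $\varepsilon$, and moving $c$ out of $P$ contributes $|c|\sum_{j<i}|\al_j|$ to the exponent. The total is $|c|(1+\sigma_i)$. With the Leibniz rule for $d$, this proves property~\eqref{it:lin}. Property~\eqref{it:val} follows from the estimate used for convergence, since every term of $\m_0$ has $\omega(\beta)>0$ or $l>0$. The other three are immediate from~\eqref{eq:pairing} and graded commutativity.
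\end{proof}

\begin{lm}\label{lm:odd}
It suffices to prove properties~\eqref{it:ainf} and~\eqref{it:cyc} for odd inputs.
\end{lm}

\begin{proof}
Suppose $\al_p$ is even, and replace it by the odd element $\theta\al_p$, where $\theta$ is a new variable. We claim that all terms of the identity in question are multiplied by the same factor $\pm\theta$. Multiplication by $\theta$ is injective on expressions not involving $\theta$, so the lemma follows by induction on the number of even inputs.

The claim follows from properties~\eqref{it:lin} and~\eqref{it:plin}. In property~\eqref{it:ainf} the factor is $(-1)^{\sigma_p}\theta$. Indeed, according as $\al_p$ lies before, inside, or after the inner operation, the exponent is
\[
1+(1+\sigma_p),\qquad(1+\sigma_p-\sigma_{i+1})+(1+\sigma_{i+1}),\qquad\text{or}\qquad1+(\sigma_p+1).
\]
In property~\eqref{it:cyc} the factor is $(-1)^{1+\sigma_p}\theta$. This is immediate for the first and last terms. In the middle term, the rotation of the inputs alters the exponent by $\|\al_{k+1}\|$ if $p\le k$, and by $\sigma_{k+1}$ if $p=k+1$. In both cases the change in the explicit sign compensates.
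\end{proof}

\subsection{Cyclic structure and \texorpdfstring{$A_\infty$}{A-infinity} relations}

\begin{prop}\label{prop:ainf}
Properties~\eqref{it:ainf} and~\eqref{it:cyc} hold.
\end{prop}

\begin{proof}
By Lemma~\ref{lm:odd} we take odd inputs. Then $\m_k=\delta_{1,k}\,d-P$, and the output is even. By~\eqref{eq:dual},
\[
\langle-P(a_1,\ldots,a_k),a_0\rangle=\Phi(a_0,\ldots,a_k),
\]
which is cyclically invariant by Lemma~\ref{lm:rot}. Equation~\eqref{eq:stokes} on $L$ gives $\langle da_1,a_2\rangle=\langle da_2,a_1\rangle+d\langle a_1,a_2\rangle$. These two facts prove property~\eqref{it:cyc}.

If the only even input is in position $i+1$, then $\varepsilon\equiv i\pmod 2$. So the sum in property~\eqref{it:ainf} is
\begin{multline*}
E=-dP(a_1,\ldots,a_k)-\sum_{j=1}^k(-1)^jP(a_1,\ldots,da_j,\ldots,a_k)\\
-\sum_{\substack{i,r\ge0\\ i+r\le k}}(-1)^iP\big(a_1,\ldots,a_i,P(a_{i+1},\ldots,a_{i+r}),a_{i+r+1},\ldots,a_k\big).
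\end{multline*}
Differentiating~\eqref{eq:dual} gives
\[
-\int_La_0\wedge dP(a_1,\ldots,a_k)=d\Phi(a_0,\ldots,a_k)-\Phi(da_0,a_1,\ldots,a_k).
\]
Hence $\int_La_0\wedge E$ is the difference of the two sides of~\eqref{eq:main}, and vanishes for every odd $a_0$. Taking $a_0=\theta\al_0$ with $\theta$ new gives the same for even $\al_0$. Therefore $E=0$.
\end{proof}

\subsection{Energy zero}

\begin{prop}\label{prop:zero}
We have
\[
P^{\beta_0}(\al_1,\ldots,\al_k)=
\begin{cases}
\gamma|_L,&k=0,\\
\al_1\wedge\al_2,&k=2,\\
0,&\text{otherwise}.
\end{cases}
\]
Thus constant disks contribute $-\gamma|_L$ to $\m_0$, contribute $(-1)^{|\al_1|}\al_1\wedge\al_2$ to $\m_2$, and contribute nothing else.
\end{prop}

\begin{proof}
On $\M_{k+1,l}(\beta_0)$ all evaluation maps agree. By~\eqref{eq:proj},
\[
(evb_0)_*[1,\al_1,\ldots,\al_k]=(\gamma|_L)^l\wedge\al_1\wedge\cdots\wedge\al_k\wedge(evb_0)_*1.
\]
The last factor vanishes unless the fiber dimension $k+2l-2$ is zero. In that case $(k,l)$ is $(0,1)$ or $(2,0)$, and the factor is $1$ by (M3).
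\end{proof}

\subsection{Unit of the algebra}

\begin{prop}\label{prop:unit}
Properties~\eqref{it:u1}, \eqref{it:u2} and~\eqref{it:u3} hold.
\end{prop}

\begin{proof}
Let $\beta\ne\beta_0$, and suppose $\al_i=1$ for some $0\le i\le k$. Then $[\al_0,\ldots,\al_k]$ is pulled back along the map that forgets $z_i$. The target of that map has smaller dimension, so
\[
\Phi^\beta(\al_0,\ldots,\al_k)=0.
\]
By~\eqref{eq:dual}, the case $i\ge1$ says that $P^\beta$ vanishes when an input is $1$. The case $i=k=0$ says that $\beta$ does not contribute to $\langle\m_0,1\rangle$. Only $d$ and the constant disks remain. For these the three properties follow from $d1=0$, Proposition~\ref{prop:zero}, and $\int_L\gamma=0$.
\end{proof}

\subsection{Divisors}

\begin{lm}\label{lm:div}
Let $k\ge 0$ and $\beta\ne\beta_0$, and write $\pi:M'\to M$ for the map in \textup{(M4)}. Let $\zeta\in A^2(X,L)$ be closed, with periods that descend to $\Pi$. Then for $\xi\in A^*(M)$,
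\[
\int_{M'}evi_{l+1}^*\zeta\wedge\pi^*\xi=\int_\beta\zeta\cdot\int_M\xi.
\]
\end{lm}

\begin{proof}
Both sides vanish unless $\xi$ has top degree. In that case $\pi^*\xi$ vanishes wherever $d\pi$ is not surjective. So we may integrate over the open set $U$ of interior points of $M'$ at which $\pi$ is a submersion. By Fubini's theorem, applied in orbifold charts, the left side equals $\int_Mh\,\xi$, where
\[
h(y)=\int_{U\cap\pi^{-1}(y)}evi_{l+1}^*\zeta.
\]
By Sard's theorem, almost every $y=(\Sigma,u,\vec z,\vec w)$ is an interior regular value. For such $y$, (M4) gives $h(y)=\int_\Sigma u^*\zeta=\int_\beta\zeta$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:str} and~\ref{thm:prop}}

Propositions~\ref{prop:lin}, \ref{prop:ainf} and~\ref{prop:unit} together give the following.

\begin{prop}\label{prop:all}
For $\gamma\in\Omega(X)$ satisfying~\eqref{eq:gamma}, the operations~\eqref{eq:m}, the pairing~\eqref{eq:pairing} and the function $1$ form a cyclic unital $A_\infty$ structure on the $\Omega(pt)$-module $\Omega(L)$. \qed
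\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:str}]
Take $B$ to be a point. For $\gamma\in D$, the restriction $\gamma|_L$ is a $0$-form, so $\int_L\gamma=0$ and~\eqref{eq:gamma} holds. By Proposition~\ref{prop:zero}, $P^{\beta_0}(\al_1)=0$, so the operations~\eqref{eq:m} are the $\m_k^\gamma$ of Section~\ref{ssec:results}. Apply Proposition~\ref{prop:all}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prop}]
Proposition~\ref{prop:zero} gives the energy zero property. It also gives the $\beta_0$ parts of the other two, because $\partial_{t_0}\gamma|_L=1$ and $\gamma_1|_L=0$.

Let $\beta\ne\beta_0$, let $\al_0,\ldots,\al_k\in A^*(L)$, and let $t$ be $t_0$ or $t_1$. By (M1), differentiating any one of the $l+1$ copies of $\gamma$ on $\M_{k+1,l+1}(\beta)$ gives the same integral. Hence
\[
\partial_t\Phi^\beta(\al_0,\ldots,\al_k)=\sum_{l\ge0}\frac1{l!}\int_{\M_{k+1,l+1}(\beta)}evi_{l+1}^*(\partial_t\gamma)\wedge\pi^*[\al_0,\ldots,\al_k].
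\]
For $t=t_0$, the integrand is pulled back from a space of smaller dimension, so the sum is zero. For $t=t_1$, Lemma~\ref{lm:div} applied to each coefficient shows that the sum is $\int_\beta\gamma_1\cdot\Phi^\beta(\al_0,\ldots,\al_k)$. By~\eqref{eq:dual},
\[
\Phi^\beta(\al_0,\ldots,\al_k)=\pm\int_L\m_k^{\gamma,\beta}(\al_1,\ldots,\al_k)\wedge\al_0,
\]
with a sign depending only on the degrees of the $\al_j$. Since $\al_0$ is arbitrary, both identities pass to $\m_k^{\gamma,\beta}$.
\end{proof}

\section{Pseudo-isotopies}\label{sec:isot}

\begin{proof}[Proof of Theorem~\ref{thm:isot}]
Write $\gamma'-\gamma=d\eta$ with $\eta\in D$ of degree $1$. The part of $\eta$ of valuation zero is closed, so we may discard it and assume $\nu(\eta)>0$. Take $B=I$ and
\[
\tilde\gamma=\gamma+d(s\eta)=\gamma+s(\gamma'-\gamma)+ds\wedge\eta\in\Omega(X).
\]
This form is closed, has degree $2$, and has positive valuation. Its restriction to $I\times L$ has degree zero along $L$, so $\int_L\tilde\gamma=0$. Proposition~\ref{prop:all} therefore gives a cyclic unital $A_\infty$ structure on $A^*(I\times L)\otimes R$ over $A^*(I)\otimes R$.

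Restriction to an endpoint of $I$ fixes the value of $s$ and sets $ds=0$. It commutes with $d$, with wedge products, with the pull-backs and push-forwards defining $P$, and with $\int_L$. It sends $1$ to $1$, and sends $\tilde\gamma$ to $\gamma$ at $s=0$ and to $\gamma'$ at $s=1$. So the structure is the required pseudoisotopy.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DM}
P.~Deligne and J.~W. Morgan, \emph{Notes on supersymmetry (following Joseph Bernstein)}, Quantum fields and strings: a course for mathematicians, Vol.~1, Amer. Math. Soc., 1999, 41--97.

\bibitem{Fukaya}
K.~Fukaya, \emph{Cyclic symmetry and adic convergence in Lagrangian Floer theory}, Kyoto J. Math. \textbf{50} (2010), 521--590, arXiv:0907.4219.

\bibitem{FOOO}
K.~Fukaya, Y.-G. Oh, H.~Ohta, and K.~Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, Parts I and II, AMS/IP Stud. Adv. Math., vol.~46, 2009.

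\bibitem{Kajiura}
H.~Kajiura, \emph{Noncommutative homotopy algebras associated with open strings}, Rev. Math. Phys. \textbf{19} (2007), 1--99, arXiv:math/0306332.

\bibitem{KS}
O.~Kedar and J.~P. Solomon, \emph{The Fukaya $A_\infty$ algebra of a non-orientable Lagrangian}, arXiv:2211.05439.

\bibitem{Kontsevich}
M.~Kontsevich, \emph{Formal (non)commutative symplectic geometry}, The Gelfand Mathematical Seminars, 1990--1992, Birkh\"auser, 1993, 173--187.

\bibitem{Ono}
K.~Ono, \emph{Sign convention for $A_\infty$-operations in Bott-Morse case}, SIGMA \textbf{21} (2025), Paper 030, arXiv:2504.20489.

\bibitem{PST}
R.~Pandharipande, J.~P. Solomon, and R.~J. Tessler, \emph{Intersection theory on moduli of disks, open KdV and Virasoro}, Geom. Topol. \textbf{28} (2024), arXiv:1409.2191.

\bibitem{ST}
J.~P. Solomon and S.~B. Tukachinsky, \emph{Differential forms, Fukaya $A_\infty$ algebras, and Gromov-Witten axioms}, J. Symplectic Geom. \textbf{20} (2022), no.~4, 927--994. Numbering follows arXiv:1608.01304, version of March 2023.

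\bibitem{ST4}
J.~P. Solomon and S.~B. Tukachinsky, \emph{Differential forms on orbifolds with corners}, J. Topol. Anal., arXiv:2011.10030.

\end{thebibliography}

\end{document}
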